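\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, geometry, hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\SB}{\operatorname{SB}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Prd}{\operatorname{Prd}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\cor}{\operatorname{cor}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{Gr}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\gm}{\mathbb G_m}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}

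\begin{document}

\title[$K_1$-Zero-Cycles for Algebras of Arbitrary Index]{The Group of $K_1$-Zero-Cycles on Generalized Severi-Brauer Varieties of Algebras of Arbitrary Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14C25, Secondary 16K20}

\begin{abstract}
For square-free $d$ and an algebra $A$ of any index prime to the characteristic, we show that the $K_1$-zero-cycles on $\SB_d(A)$ form the group of homotopy classes of $d$-th roots of reduced characteristic polynomials. The main step is that $\CH_0(\SB_d(A))$ is torsion-free, which we prove by equivariant localization. We then determine exactly for which $d$ and which indices the description collapses, for all algebras, to McFaddin's formula for $d=2$ and index $4$. We also determine exactly when torsion in $\CH_0$ can occur. It does occur, which answers a question of C-Ramachandran and Hogadi in the negative.
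\end{abstract}

\maketitle

\section{Introduction}

Zero-cycles on a projective homogeneous variety reflect the arithmetic of the algebra or form that defines it. For a variety $X$ over a field $F$, with $X_{(i)}$ its set of points of dimension $i$, they are organized by the groups \cite{Rost}
$$A_0(X,K_q)=\operatorname{coker}\Big(\coprod_{x\in X_{(1)}}K_{q+1}(F(x))\to\coprod_{x\in X_{(0)}}K_q(F(x))\Big).$$
For $q=0$ this is the Chow group $\CH_0(X)$, and for $q=1$ it is the group of $K_1$-zero-cycles.

Let $X=\SB_d(A)$ be a generalized Severi-Brauer variety of a central simple algebra $A$ of index $n$. Merkurjev and Suslin \cite{MS} proved that $A_0(X,K_1)\simeq K_1(A)$ when $d=1$. Using a method of Chernousov and Merkurjev \cite{CM1}, McFaddin \cite{McF} proved that for $d=2$ and $n=4$ the group $A_0(X,K_1)$ is isomorphic to
$$K_1^{(d)}(A):=\{(x,\alpha)\in K_1(A)\times F^\times\mid \Nrd_A(x)=\alpha^d\}.$$
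We know of no other computation with $1<d<n$ and $d\mid n$; see also the survey in \cite[\S1]{McF2}.

Even $\CH_0(X)$ has been only partly understood. It is torsion-free for $d=1$ by a theorem of Panin. For $d=2$ it is torsion-free if $n\mid4$ or if $4$ does not divide the exponent of $A$, by Krashen \cite{Kr1} and Chernousov-Merkurjev \cite{CM2}. Bounds for the torsion appear in \cite{Kr2}. Recently C-Ramachandran and Hogadi \cite{CRH} showed that for $d\mid n$ the torsion is killed by $\gcd(d,n/d)$, and that it vanishes over local and global fields and when $d=2$ and $8\nmid n$. They ask whether it always vanishes \cite[Question 1.1]{CRH}.

Here we remove the restriction on the index. In place of a $d$-th root of the reduced norm, we record a $d$-th root of the whole reduced characteristic polynomial. Let $W_d(A)$ be the group of homotopy classes of monic polynomials $f$ such that $f^d$ is the reduced characteristic polynomial of an automorphism of an $A$-module (Definition~\ref{def:W}). Call the pair $(n,d)$ \emph{admissible} if every prime $p$ satisfies $v_p(d)\le1$ or $v_p(d)\ge v_p(n)$. If $d$ is square-free, for instance if $d=2$, then $(n,d)$ is admissible for every $n$.

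\begin{thm*}[\ref{thm:ch0} and \ref{thm:main}]
Let $A$ be a central simple algebra of index $n$ over a field whose characteristic does not divide $n$, and let $X=\SB_d(A)$. If $(n,d)$ is admissible, then $\CH_0(X)$ is torsion-free and there is a canonical isomorphism
$$\chi: A_0(X,K_1)\xrightarrow{\ \sim\ }W_d(A).$$
\end{thm*}

The next result compares this with the earlier formulas. Let $G$ be the algebraic group $\{(a,\alpha)\in\mathbf{GL}_1(A)\times\gm\mid\Nrd_A(a)=\alpha^d\}$.

\begin{thm*}[\ref{prop:coker} and \ref{thm:phi}]
For all $d$, and $A$ as above, there is an exact sequence
$$A_0(X,K_1)\xrightarrow{\ \Phi\ }K_1^{(d)}(A)\to G(F)/R\to1.$$
The map $\Phi$ is an isomorphism if each prime $p\mid d$ satisfies
\begin{equation}\label{eq:small}
p^2\nmid n,\qquad\text{or}\qquad p=2,\ \ 8\nmid n,\ \ 4\nmid d.
\end{equation}
\end{thm*}

This contains McFaddin's theorem. Neither numerical hypothesis can be weakened.

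\begin{thm*}[\ref{thm:sharp}]
Let $d\mid n$. If $(n,d)$ is not admissible, there is an algebra of index $n$ for which $\CH_0(X)$ has torsion and $\chi$ is not injective. If \eqref{eq:small} fails for some prime $p\mid d$, there is an algebra of index $n$ for which $\Phi$ is not surjective.
\end{thm*}

Thus $\Phi$ is an isomorphism for $\SB_2$ of every algebra of index $n$ exactly when $8\nmid n$. The smallest example of torsion is $[F(\sqrt a)]-[F(\sqrt c)]$ on $\SB_4(A)$, where $A=(a,b)_4\otimes(c,e)_2$ and $F=\C(a,b,c,e)$. Every Severi-Brauer flag variety is stably birational to some $\SB_d(A)$ with $d\mid n$ \cite[\S3]{CRH}. So, in characteristic prime to $n$, these theorems settle the question of \cite{CRH} for every index and type of flag.

Section 2 fixes notation and collects the facts we need about Severi-Brauer varieties and cycle modules.

In Section 3, we define $W_d(A)$, construct $\chi$ and $\Phi$, and identify the cokernel of $\Phi$ with a group of $R$-equivalence classes.

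In Section 4, we reduce the study of $\CH_0(\SB_p(A))$, for $p$ prime, to one relation in an algebra of degree $p^2$. The tool is the top Chern class of the tangent bundle.

In Section 5, we prove that relation and deduce the first two theorems. Section 6 contains the counterexamples.

\section{Preliminaries and Notation}

Throughout, $F$ is an infinite field and $A$ is a central simple $F$-algebra whose index $n$ is not divisible by the characteristic. (Over a finite field $A$ is split and there is nothing to prove.) Modules over $A$ are finitely generated right modules. The reduced characteristic polynomial of an endomorphism $g$ of such a module is written $\Prd_g$. For a monic irreducible $\pi\in F[t]$ we put $F_\pi=F[t]/(\pi)$. For $L/F$ finite and $u\in L$ we put $P_{L/F}(u)=N_{L/F}(t-u)\in F[t]$.

For a prime $p\ne\operatorname{char}F$, a field is \emph{$p$-special} if it is perfect and its absolute Galois group is a pro-$p$ group. Such a field contains $\mu_p$, and each of its nontrivial finite extensions contains a cyclic extension of degree $p$. The field $F$ has a $p$-special algebraic extension whose finite subextensions have degree prime to $p$.

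\subsection{Generalized Severi-Brauer Varieties}

Fix $1\le d\le\deg A$, and let $X=\SB_d(A)$ be the variety of right ideals of reduced dimension $d$. If $A_{\bar F}=\End(V)$, then $X_{\bar F}=\gr(d,V)$. The set $X(L)$ is nonempty if and only if $\ind(A_L)\mid d$, and in that case $X_L$ is rational \cite[Prop.~3]{Bl}. An integer $e$ is the degree of a zero-cycle on $X$ if and only if $n\mid de$; see \cite[Lem.~7.1]{Kr1} and \cite[\S3]{CRH}.

\subsection{Cycle Modules}

The groups $M_q(L)=A_0(X_L,K_q)$, formed with Milnor $K$-theory, make up a cycle module \cite[\S7]{Rost}. Push-forward to the base gives a morphism of cycle modules $N:M_q\to K_q$, which is the degree for $q=0$. We use three properties of cycle modules \cite[\S1, Prop.~2.2]{Rost}.
\begin{enumerate}
\item[(M1)] If $C$ is a regular proper curve and $w\in M_2(F(C))$, then $\sum_{y}\cor_{F(y)/F}\partial_yw=0$.
\item[(M2)] An element of $M_1(F(s))$ with trivial residues on $\mathbb A^1$ comes from $M_1(F)$.
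\item[(M3)] A discrete valuation with a uniformizer defines a specialization map. It agrees with restriction on elements coming from a subfield on which the valuation is trivial. In particular $M_q(F)\to M_q(F(Z))$ is injective if $Z$ has a smooth rational point.
\end{enumerate}

The group $A_0(-,K_q)$ is a stable birational invariant of smooth projective varieties \cite[Cor.~RC.13]{KM}. Hence $N:M_q(L)\to K_q(L)$ is bijective when $X(L)\ne\emptyset$, and the kernel of $N$ is always killed by $n$. For $L/F$ finite with $X(L)\ne\emptyset$, we write
$$[L]\in\CH_0(X),\qquad \langle L,u\rangle\in A_0(X,K_1)$$
for the corestrictions of the elements with norm $1\in\Z$ and $u\in L^\times$. These classes generate the two groups. For $L\subset L'$ we have $[L']=[L':L]\,[L]$ and $\langle L',u\rangle=\langle L,N_{L'/L}u\rangle$. If $\SB_d(A)$ and $\SB_{d'}(A')$ have points over the same fields, the projections from their product identify their groups $A_0(-,K_q)$, compatibly with these symbols.

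\section{Polynomials, Algebraic Groups, and $R$-Equivalence}

Nothing in this section requires $(n,d)$ to be admissible.

\subsection{Roots of Characteristic Polynomials}

For a field $L/F$, let $\cP(L)$ be the monoid of monic $f\in L[t]$ such that $f^d=\Prd_g$ for an automorphism $g$ of some $A_L$-module. The simple $A[t]$-module killed by $\pi$ has $\Prd_t=\pi^{\ind(A_{F_\pi})}$. So a monic polynomial $f=\prod\pi^{e_\pi}$ with $f(0)\neq0$ lies in $\cP(F)$ if and only if each $e_\pi$ is the degree of a zero-cycle on $X_{F_\pi}$.

A \emph{homotopy} is a polynomial $h\in F[s,t]$, monic in $t$, with $h(s,0)\in F^\times$ and $h\in\cP(F(s))$. If $h^d=\Prd_g$, then $g$ and $g^{-1}$ are integral over $F[s]$. They therefore preserve an $A[s]$-lattice, which is a projective module. Specializing the lattice shows that $h(0,t)$ and $h(1,t)$ lie in $\cP(F)$.

\begin{defn}\label{def:W}
The abelian group $W_d(A)$ has a generator $[f]$ for each $f\in\cP(F)$. The relations are
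\begin{enumerate}
\item $[f_1f_2]=[f_1]+[f_2]$;
\item $[f]=0$ if $f$ is a power of $t-1$;
\item $[h(0,t)]=[h(1,t)]$ for every homotopy $h$.
\end{enumerate}
\end{defn}

The definition is modelled on the Suslin homology of $X\times\gm$; compare \cite{KY}. Restriction of scalars for modules shows that the norm of polynomials induces transfers $W_d(A_L)\to W_d(A)$ for finite $L/F$.

Put $\nu(f)=(-1)^{\deg f}f(0)$. If $X(L)\ne\emptyset$, then $\cP(L)$ contains every monic $f$ with $f(0)\neq0$, and a nonconstant $f$ is linearly homotopic to $(t-1)^{\deg f-1}(t-\nu(f))$. Thus $\nu:W_d(A_L)\to L^\times$ is an isomorphism, under which transfers become norms. It follows that
$$\chi(L,u):=[P_{L/F}(u)]\in W_d(A)$$
is a homomorphism in $u\in L^\times$, and that $\chi(L',u)=\chi(L,N_{L'/L}u)$ for $L\subset L'$.

\begin{lem}\label{lem:chi}
The rule $\langle L,u\rangle\mapsto\chi(L,u)$ defines a surjection $\chi:A_0(X,K_1)\to W_d(A)$.
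\end{lem}

\begin{proof}
Let $C$ be the normalization of an integral curve in $X$, and let $f,g\in F(C)^\times$. We must show that $\rho(f,g):=\sum_y\chi(F(y),\partial_y\{f,g\})$ vanishes. Let $\Sigma$ be the set of zeros and poles of $g$.

Suppose first that $f$ takes the value $1$ on $\Sigma$. Then $\rho(f,g)=\pm\sum_yv_y(f)\,\chi(F(y),g(y))$, which is zero if $f$ is algebraic over $F$. Otherwise $s=f/(f-1)$ is a finite map $C\to\PP^1$, and $g$ is a unit above $\mathbb A^1$. Since $X(F(C))\neq\emptyset$, the polynomial $h=P_{F(C)/F(s)}(g)$ is a homotopy. The fibers over $s=0$ and $s=1$ are the zeros and the poles of $f$. So $\rho(f,g)=\pm([h(0,t)]-[h(1,t)])=0$.

Now let $f$ be arbitrary. For $y\in\Sigma$, let $L$ be the separable closure of $F$ in $F(y)$. Purely inseparable extensions do not change the index, so $X(L)\ne\emptyset$. The \'etale cover $C_L\to C$ has a point $y'$ above $y$ with residue field $F(y)$. Choose an invertible rational function $f_y$ on $C_L$ such that $f_y/f$ equals $1$ at $y'$ and $f_y$ equals $1$ at all other points above $\Sigma$. Residues commute with norms, so Weil reciprocity on $C_L$ gives $\rho(N_{L/F}f_y,g)=\chi(L,1)=0$. The function $f/\prod_{y\in\Sigma}N_{L/F}f_y$ takes the value $1$ on $\Sigma$. By the first case, $\rho(f,g)=0$.

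For surjectivity, let $\pi^e\in\cP(F)$. Write $e=\sum n_i[L_i:F_\pi]$ with $X(L_i)\ne\emptyset$. Then $[\pi^e]=\sum n_i\chi(L_i,t)$.
\end{proof}

\subsection{The Comparison Map}

If $f^d=\Prd_g$, then $f$ determines the composition factors of the $A[t]$-module defined by $g$. It therefore determines $[g]\in K_1(A)$, and $\Nrd_A[g]=\nu(f)^d$. The lattice argument above and the equality $K_1(A[s])=K_1(A)$ show that $[f]\mapsto([g],\nu(f))$ is a homomorphism $W_d(A)\to K_1^{(d)}(A)$. Composing with $\chi$ gives
$$\Phi:A_0(X,K_1)\to K_1^{(d)}(A),\qquad \langle L,u\rangle\mapsto([u\text{ on }I],\,N_{L/F}u),$$
where $I$ is an $A_L$-module of reduced dimension $d$, regarded as an $A$-module. The map $\Phi$ commutes with field extensions and corestrictions. It depends only on the Brauer class of $A$.

\subsection{$R$-Equivalence}

Let $G$ be the group defined in the introduction, and let $\cO$ be the semilocal ring of $F[s]$ at $0$ and $1$. An element of $G(F)$ is \emph{$R$-trivial} if it is $\gamma(1)$ for some $\gamma\in G(\cO)$ with $\gamma(0)=1$. The quotient of $G(F)$ by these elements is $G(F)/R$. The surjection $G(F)\to K_1^{(d)}(A)$ has kernel $[A^\times,A^\times]\times\{1\}$, which consists of $R$-trivial elements. So $G(F)/R$ is a quotient of $K_1^{(d)}(A)$.

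\begin{lem}\label{lem:path}
Let $\kappa\in M_1(F)$, and let $g\in G(F)$ represent $\Phi(\kappa)$. There are $w\in M_1(F(s))$ and $\gamma\in G(\cO)$ such that $\gamma$ represents $\Phi(w)$, and such that $(w,\gamma)$ specializes to $(0,1)$ at $s=0$ and to $(\kappa,g)$ at $s=1$.
\end{lem}

\begin{proof}
Write $\kappa=\sum\langle L_i,u_i\rangle$ and put $w=\sum\langle L_i(s),1-s+su_i\rangle$. Each $1-s+su_i$ is a unit of $L_i\otimes\cO$. So the first component of $\Phi(w)$ is defined in $K_1(A\otimes\cO)$. As $A\otimes\cO$ is semilocal, it is represented there by a unit. This gives $\gamma\in G(\cO)$ whose values at $0$ and $1$ are correct up to products of commutators. These can be adjusted because $(A\otimes\cO)^\times\to A^\times\times A^\times$ is surjective.
\end{proof}

\begin{prop}\label{prop:coker}
The sequence $A_0(X,K_1)\xrightarrow{\Phi}K_1^{(d)}(A)\to G(F)/R\to1$ is exact.
\end{prop}

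\begin{proof}
The composite is trivial by Lemma~\ref{lem:path}. Conversely, let $(a,\alpha)\in G(\cO)$ have value $1$ at $s=0$. Write $\alpha=\alpha_0f_1/f_2$, with $\alpha_0\in F^\times$ and $f_1,f_2$ coprime and monic. In the localization sequence
$$K_1(A)=K_1(A[s])\to K_1(A\otimes\cO)\to\coprod_{\pi\ne s,\,s-1}K_0(A_{F_\pi}),$$
the boundary of $a$ at $\pi$ has reduced dimension $v_\pi(\Nrd a)=d\,v_\pi(\alpha)$. Hence $f_i\in\cP(F)$, say $f_i^d=\Prd_{g_i}$. Comparing boundaries gives $[a]=a_0[s-g_1][s-g_2]^{-1}$ with $a_0\in K_1(A)$.

Divide the value at $1$ by the value at $0$. The class of $(a(1),\alpha(1))$ is then the quotient of the two pairs $([1-g_i^{-1}],f_i(1)/f_i(0))$. The $i$-th pair is the image of the polynomial with roots $1-\lambda^{-1}$, where $\lambda$ runs over the roots of $f_i$. By Lemma~\ref{lem:chi} it lies in the image of $\Phi$.
\end{proof}

The following criterion is a variant of the theorem of Chernousov and Merkurjev \cite{CM1}, which assumes that $G$ is rational.

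\begin{prop}\label{prop:crit}
Suppose that $\CH_0(X_L)$ is torsion-free and $G(L)/R=1$ for every field $L/F$. Then $\Phi$ is an isomorphism.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:coker}, $\Phi$ is surjective over every field. Let $\kappa\in\ker\Phi$, and apply Lemma~\ref{lem:path} with $g=1$. Let $E=F(G)$, let $\xi\in G(E)$ be the generic point, and choose $z\in M_1(E)$ with $\Phi(z)=[\xi]$.

The point $\xi\gamma\in G(E(s))$ specializes to $\xi$ at $0$ and at $1$. So it defines an embedding $j:E\to E(s)$ whose image lies in the local rings at $0$ and $1$, and which reduces to the identity at both points. The element $w'=w+z-j(z)$ of $M_1(E(s))$ is killed by $\Phi$, hence by $N$. Its residues have degree zero and so vanish. By (M2), $w'$ is constant. By (M3), its specializations at $0$ and $1$ are $0$ and $\kappa_E$. Thus $\kappa_E=0$, and $\kappa=0$ by (M3).
\end{proof}

\section{Reduction to Algebras of Degree $p^2$}

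In this section $F$ is $p$-special and $X=\SB_p(A)$. A \emph{bicyclic} field is a Galois extension of $F$ with group $(\Z/p)^2$. It has $p+1$ subfields $L_0,\dots,L_p$ of degree $p$. Working over $p$-special fields, one extension of degree $p$ at a time, follows \cite{Kr1,CM2}. The first lemma uses a classical argument; compare \cite{RS}.

\begin{lem}\label{lem:bicyclic}
Let $A$ be a division algebra of degree at least $p^2$. Every subfield $L\subset A$ of degree $p$ lies in a bicyclic subfield of $A$.
\end{lem}

\begin{proof}
It suffices to find a subfield $L'\ne L$ of degree $p$ that commutes with $L$. Choose $w\in A^\times$ inducing a generator of $\Gal(L/F)$. The field $F(w^p)$ commutes with $L$ and meets it in $F$. If $w^p\notin F$, take $L'\subset F(w^p)$. Otherwise $L$ and $w$ generate a central simple subalgebra of degree $p$, and we take $L'$ in its centralizer.
\end{proof}

Let $E'\subset A$ be a maximal subfield, and let $\Sigma=\Hom_F(E',\bar F)$. Then $V=\bigoplus_{\tau\in\Sigma}V_\tau$ is a sum of eigenlines for $E'$. Each $p$-element subset $S\subset\Sigma$ gives a geometric point $V_S=\bigoplus_{\tau\in S}V_\tau$ of $X$. The Galois group permutes these points as it permutes the subsets.

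\begin{lem}\label{lem:red}
Suppose that $[L_0]=\dots=[L_p]$ in $\CH_0(X)$ for every bicyclic subfield of every division algebra of degree $p^2$ over a $p$-special field. Then $\CH_0(\SB_p(A))$ is torsion-free for every algebra $A$ over a $p$-special field.
\end{lem}

\begin{proof}
We use induction on $n$. If $n\le p$, then $X$ is rational. So let $A$ be a division algebra of degree $n\ge p^2$. If $L\subset A$ has degree $p$, then $A_L$ has index $n/p$. By induction, $\CH_0(X_L)$ is generated by a class of degree $n/p^2$. Let $z_L\in\CH_0(X)$ be its corestriction, which has degree $n/p$. Every closed point whose residue field contains $L$ is a multiple of $z_L$.

\emph{Step 1: $z_L$ does not depend on $L$.} Choose a bicyclic subfield $E\supset L$, with subfields $L=L_0,\dots,L_p$. We first claim that the $z_{L_i}$ are equal. For $n=p^2$ this is the hypothesis. For $n\ge p^3$, the group $\CH_0(X_E)$ has a class of degree $n/p^3$. Its corestriction to $L_i$ is the generator of $\CH_0(X_{L_i})$, so its corestriction to $F$ is $z_{L_i}$ for every $i$.

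Let $c\in\CH_0(X)$ be the top Chern class of the tangent bundle. Choose a maximal subfield $E'=F(a)$ containing $E$. As an element of the Lie algebra of $\mathbf{GL}_1(A)$, $a$ defines a vector field on $X$. Since $a$ has distinct eigenvalues, the zeros of this field are the points $V_S$, and they are nondegenerate. So $c$ is the sum of these $\binom np$ points.

The stabilizer of $S$ in the absolute Galois group preserves the image of $S$ in $\Hom_F(E,\bar F)$. This image is a nonempty set of at most $p$ elements in a torsor under $\Gal(E/F)$. So the stabilizer does not surject onto $\Gal(E/F)$, and the residue field of $V_S$ contains some $L_i$. Therefore $c\in\Z z_L$, and comparing degrees gives
$$c=\binom{n-1}{p-1}z_L.$$
The coefficient is prime to $p$, and classes of degree zero are killed by $n$. Hence $z_L$ is independent of $L$. We denote it by $z(F)$.

\emph{Step 2: every closed point $x$ is a multiple of $z(F)$.} We use induction on $[F(x):F]$, allowing the base field to vary. Choose $L\subset F(x)$ of degree $p$. If $A_L$ is not a division algebra, then $L$ embeds in $A$ and we are done. Otherwise, by induction, $[x]$ is the corestriction of a multiple of $z(L)$. Take any subfield $L'\subset A$ of degree $p$. Then $L'\otimes_FL$ is a subfield of $A_L$, and base change shows that $z(F)=z_{L'}$ restricts to $z_{L'\otimes L}=z(L)$. So $\cor_{L/F}z(L)=p\,z(F)$, as required.
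\end{proof}

\section{Main Result}

We now verify the hypothesis of Lemma~\ref{lem:red}. The proof localizes at the fixed points of a $\mu_p$-action, in the spirit of \cite{Ha}. It then twists the resulting identity by a $\mu_p$-torsor that does not change the variety.

\begin{prop}\label{prop:degp2}
Let $A$ be a division algebra of degree $p^2$ over a $p$-special field $F$, and let $E\subset A$ be a bicyclic subfield. Then $[L_0]=\dots=[L_p]$ in $\CH_0(\SB_p(A))$.
\end{prop}

\begin{proof}
It suffices to prove that
\begin{equation}\label{eq:rel}
[L_1]+\dots+[L_p]=[E].
\end{equation}
Indeed, the numbering is arbitrary, so \eqref{eq:rel} gives $[L_k]=\sum_{i=0}^p[L_i]-[E]$ for every $k$.

The field $L_0$ has $p$ eigenspaces in $V$, each of dimension $p$. Let $Y\subset X$ be the variety of subspaces spanned by one line from each eigenspace. It is a form of $(\PP^{p-1})^p$, of dimension $D=p(p-1)$. The torus $T=R_{L_1/F}\gm/\gm$ acts on $Y$. Write $L_1=F(j)$ with $j^p\in F$. Then $j$ generates a subgroup $\mu\simeq\mu_p$ of $T$.

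On each eigenspace of $L_0$, the element $j$ has $p$ distinct eigenvalues, which form a coset of $\mu_p$. So the fixed scheme $Z=Y^\mu$ consists of the points $V_S$ for which $S$ meets each orbit of $\Gal(E/L_0)$ once. All of them are fixed by $T$. For each $i\ge1$, the orbits of $\Gal(E/L_i)$ form one closed point of $Z$, with residue field $L_i$. The remaining closed points have residue field $E$. Since $[E]=p[L_1]$, we obtain
\begin{equation}\label{eq:Z}
[Z]\equiv[L_1]+\dots+[L_p]\pmod{\Z[L_1]}\qquad\text{in }\CH_0(X).
\end{equation}

We use equivariant Chow groups \cite{EG}. Over any field containing $F$, the $\mu$-equivariant Chow ring of a point is $\Z[x]/(px)$, where $x$ is the Chern class of a faithful character. The action on $Y\smallsetminus Z$ is free, with quotient of dimension $D$, so $\CH^{D+1}_\mu(Y\smallsetminus Z)=0$. Hence $x^{D+1}=i_*\xi$ for some $\xi\in\CH^1_\mu(Z)$, where $i:Z\to Y$ is the inclusion. The tangent space at a point of $Z$ contains each nontrivial character $p$ times, so its top Chern class is $((p-1)!)^px^D=-x^D$. Restricting to $Z$ gives $x^{D+1}=-x^D\xi$, and so $\xi=-x$. Thus
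\begin{equation}\label{eq:loc}
x^{D+1}=-x\cdot[Z]\qquad\text{in }\CH^{D+1}_\mu(Y).
\end{equation}

Let $\sigma$ generate $\Gal(L_1/F)$. The isogeny $\varphi:T\to T$, $v\mapsto\sigma(v)/v$, has kernel $\mu$. Let $y\in\operatorname{Pic}(T)$ be the class of the line bundle associated with this $\mu$-torsor. The variety $T$ is the complement in $\PP(L_1)$ of the norm hypersurface, which is irreducible of degree $p$. So its invertible functions are constant, and $\operatorname{Pic}(T)=\Z/p$ is generated by a hyperplane. The torsor is geometrically connected, so Kummer theory gives $y\neq0$.

The line $\PP(F+Fj)$ meets the norm hypersurface in a single closed point $P$, with residue field $L_1$. Put $U=\PP^1\smallsetminus\{P\}\subset T$ and $\widetilde U=\varphi^{-1}(U)$. Then $y|_U$ is $e$ times a rational point, with $e$ prime to $p$.

The action map $\widetilde U\times Y\to Y$ is flat. It is $\mu$-equivariant when $\mu$ acts on the first factor alone, and the preimage of $Z$ is $\widetilde U\times Z$. Pull \eqref{eq:loc} back to $\CH_\mu(\widetilde U\times Y)=\CH(U\times Y)$. The class $x$ becomes $y|_U$, whose square is zero. Therefore $y|_U\times[Z]=0$ in $\CH_0(U\times Y)$.

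It follows that $e[Z]$ is equivalent on $\PP^1\times Y$ to a cycle supported on $P\times Y$. Pushing forward to $X$ gives $e[Z]\in\Z[L_1]$. By \eqref{eq:Z}, the class $e([L_1]+\dots+[L_p]-[E])$ is a multiple of $[L_1]$. It has degree zero, so it vanishes. Classes of degree zero are killed by $p^2$, and \eqref{eq:rel} follows.
\end{proof}

\begin{thm}\label{thm:ch0}
If $(n,d)$ is admissible, then $\CH_0(X_L)$ is torsion-free for every field $L/F$.
\end{thm}

\begin{proof}
Admissibility passes to divisors of $n$, so we may take $L=F$. The torsion subgroup is the kernel of the degree, and it is killed by $n$. To show that it has no $p$-torsion for a prime $p\mid n$, we may assume by a transfer argument that $F$ is $p$-special. Then either $X$ has a rational point, or it has points over the same fields as $\SB_1(A)$, or it has points over the same fields as $\SB_p(A)$. The first case is clear, and the second is Panin's theorem \cite[Cor.~7.3]{CM2}. The third follows from Lemma~\ref{lem:red} and Proposition~\ref{prop:degp2}.
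\end{proof}

\begin{thm}\label{thm:main}
If $(n,d)$ is admissible, and in particular if $d$ is square-free, then $\chi:A_0(X,K_1)\to W_d(A)$ is an isomorphism.
\end{thm}

\begin{proof}
Let $f=\prod\pi^{e_\pi}\in\cP(F)$. By Theorem~\ref{thm:ch0}, there is a unique $\zeta_\pi\in M_0(F_\pi)$ of degree $e_\pi$. Put
$$\psi(f)=\sum_\pi\cor_{F_\pi/F}(\{t\}\cdot\zeta_\pi)\in M_1(F).$$
By uniqueness $\psi$ is additive, so it extends to quotients of elements of $\cP(F)$. It kills powers of $t-1$. Let $L/F$ be finite, let $u\in L^\times$, and let $\zeta\in M_0(L)$ have degree $e$. Uniqueness and the projection formula for $L/F(u)$ give
\begin{equation}\label{eq:psi}
\cor_{L/F}(\{u\}\cdot\zeta)=\psi\big(P_{L/F}(u)^e\big).
\end{equation}

We check that $\psi$ respects a homotopy $h$. After factoring, we may assume that $h=h_1^e$ with $h_1$ irreducible. Let $C$ be the regular proper curve with function field $F(s)[t]/(h_1)$, and choose $\zeta\in M_0(F(C))$ of degree $e$. We apply (M1) to $\{t,r\}\cdot\zeta$, where $r=s/(s-1)$.

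Above $s=\infty$ the function $r$ takes the value $1$, so the residues vanish. At any other point $y$ the function $t$ is a unit. The residue there is $-\{t(y)\}\cdot\partial_y(\{r\}\cdot\zeta)$, and $\partial_y(\{r\}\cdot\zeta)$ has degree $e\,v_y(r)$. Moreover
$$\prod_{s(y)\ne\infty}P_{F(y)/F}(t(y))^{v_y(r)}=h_1(0,t)/h_1(1,t).$$
So (M1) and \eqref{eq:psi} give $\psi(h(0,t))=\psi(h(1,t))$.

Thus $\psi$ is defined on $W_d(A)$, and $\psi\circ\chi$ is the identity by \eqref{eq:psi}. Since $\chi$ is surjective by Lemma~\ref{lem:chi}, it is an isomorphism.
\end{proof}

\begin{thm}\label{thm:phi}
If \eqref{eq:small} holds for each prime $p\mid d$, then $\Phi:A_0(X,K_1)\to K_1^{(d)}(A)$ is an isomorphism.
\end{thm}

\begin{proof}
The hypothesis passes to field extensions and implies admissibility. By Theorem~\ref{thm:ch0} and Proposition~\ref{prop:crit}, it is enough to show that $G(F)/R=\operatorname{coker}\Phi$ is trivial.

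The $d$-th power of $(a,\alpha)\in G(F)$ is $(a^d,\Nrd_Aa)$. It is $R$-trivial because $\mathbf{GL}_1(A)$ is open in an affine space. So the cokernel is killed by $d$. To treat its $p$-part for a prime $p\mid d$, we may pass to an extension of degree prime to $p$ and assume that $n$ is a power of $p$.

If $n\mid p$, then $X(F)\ne\emptyset$, and $SK_1(A)=0$ by Wang's theorem \cite[Ch.~2]{GS}. Both sides of $\Phi$ are then $F^\times$.

Otherwise $n=4$ and $d=2d'$ with $d'$ odd. The groups $SK_1(A)$ and $F^\times/\Nrd_A(A^\times)$ are killed by $4$. So $(x,\alpha)\mapsto(x^{d'},\alpha)$ maps $K_1^{(2)}(A)$ onto $K_1^{(d)}(A)$, and it preserves $R$-triviality. We may therefore assume that $d=2$ and $\deg A=4$. As observed in \cite{McF}, $G$ is then the Clifford group of an algebra of degree $6$ with orthogonal involution \cite[Prop.~15.27]{KMRT}. It is a $\gm$-torsor over a special orthogonal group, so it is rational by the Cayley transform. Hence $G(F)/R=1$.
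\end{proof}

\section{Sharpness of the Hypotheses}

We write $(a,b)_r$ for a symbol algebra of degree $r$. In the two propositions, $n$ and $d$ are powers of a prime $p$, and $m=n/d$ is an integer. The first adapts the usual computation of $SK_1$ for totally ramified algebras \cite{TW}.

\begin{prop}\label{prop:nonsurj}
Let $n=p^r$ with $r\ge2$, let $d\ge p$, and suppose that $(n,d)\ne(4,2)$. Put
$$F=\C((t_1))\cdots((t_{2r})),\qquad A=(t_1,t_2)_p\otimes\dots\otimes(t_{2r-1},t_{2r})_p.$$
If $\eta\in\C$ is a primitive $d$-th root of unity, then $(1,\eta)$ is not in the image of $\Phi$.
\end{prop}

\begin{proof}
The algebra $A$ is a division ring of twisted iterated Laurent series. Let $\Theta\subset A^\times$ be generated by $\C^\times$ and the standard generators. Its commutator subgroup is $\mu_p$, and taking leading terms is a homomorphism $\ell:A^\times\to\Theta$.

Put $\mu=\mu_p$ if $m\le2$, and $\mu=1$ otherwise. In the first case $\Theta/\mu$ is abelian. In the second case $p$ divides $m$ and $\binom m2$, so $\theta\mapsto\theta^m$ is a homomorphism into the center of $\Theta$. In both cases
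$$\lambda(x,\alpha)=\ell(x)^m\ell(\alpha)^{-1}\in\Theta/\mu$$
is a homomorphism on $K_1^{(d)}(A)$. If $m\le2$, then $d\ge p^2$. Hence $\lambda(1,\eta)\ne1$, and it remains to show that $\lambda\Phi\langle L,u\rangle=1$ for all $L$ and $u$.

The quotient of $\Theta$ by its center is a symplectic $\mathbb F_p$-space under the commutator. The map $\theta\mapsto\theta^p$ identifies it with $F^\times/F^{\times p}$. Choose a symplectic basis $\theta_i,\theta_i'$ such that the kernel of $F^\times/F^{\times p}\to L^\times/L^{\times p}$ is spanned by $\theta_1,\dots,\theta_e$ and some of $\theta_1',\dots,\theta_e'$. Then $A_L$ is Brauer-equivalent to $\bigotimes_{i>e}(\theta_i^p,\theta_i'^p)_p$. The entries of these symbols are independent modulo $p$ in the value group of $L$, so the product is a division algebra. Thus $p^{r-e}\mid d$, that is, $m\mid p^e$.

Consequently $L$ contains a copy of a subfield $L'\subset A$ of degree $m$ generated by some of the $\theta_i$. Since $X(L')\ne\emptyset$, we may replace $L$ by $L'$. Then $\Phi\langle L,u\rangle=([u],N_{L/F}u)$. The automorphisms of $L$ are conjugations by elements of $\Theta$, so they multiply $\ell(u)$ by the values of a character $\Gal(L/F)\to\mu_p$. The product of these values is $1$, except that it may be $-1$ when $m=2$. Hence $\ell(N_{L/F}u)\equiv\ell(u)^m$ modulo $\mu$.
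\end{proof}

\begin{prop}\label{prop:torsion}
Let $d=p^k$ with $k\ge2$, and let $m\ge p$. Put $F=\C(a_1,b_1,\dots,a_k,b_k)$ and
$$A=(a_1,b_1)_{pm}\otimes(a_2,b_2)_p\otimes\dots\otimes(a_k,b_k)_p,$$
a division algebra of degree $n=dm$. Then $\CH_0(\SB_d(A))$ has nonzero $p$-torsion.
\end{prop}

\begin{proof}
Let $\Omega=\Omega_1\oplus\Omega_2$, where $\Omega_1=(\Z/pm)^2$ and $\Omega_2=(\Z/p)^{2k-2}$. Give it the standard nondegenerate alternating pairing $\omega$, with values in $\C^\times$. It has an irreducible projective representation $V$ of dimension $n$ with commutator pairing $\omega$.

Embed $\Omega=\mu_{pm}^2\times\mu_p^{2k-2}$ in $T=\gm^{2k}$. Then $F=\C(T/\Omega)$, and $A$ is the twist of $\End(V)$ by the generic fiber of $T\to T/\Omega$. So, with $Y=\gr(d,V)$, the variety $X$ is the generic fiber of $\mathcal X=(T\times Y)/\Omega\to T/\Omega$.

\emph{Step 1: a presentation of $\CH_0(X)$.} The restriction $\CH_{2k}(\mathcal X)\to\CH_0(X)$ is surjective. Its kernel is generated by subvarieties $Z$ lying over the zero set of a nonzero Laurent polynomial $q$. Choose a one-parameter subgroup $\lambda$ of $T$ on which the monomials of $q$ have distinct weights. The closure of $\{(s,\lambda(s)z)\mid s\neq0,\ z\in Z\}$ in $\mathbb A^1\times\mathcal X$ has fiber $Z$ at $s=1$. Its fiber at $s=0$ lies over the zero set of a monomial, and so is empty. Hence $[Z]=0$, and $\CH_{2k}(\mathcal X)=\CH_0(X)$.

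By \cite[Thm.~1]{FMSS}, the Chow groups of a variety with a torus action are generated by the stable subvarieties, and the relations are the divisors of eigenfunctions on stable subvarieties. Therefore $\CH_0(X)$ is the free abelian group on the $\Omega$-orbits in $Y(\C)$, modulo the cycles
\begin{equation}\label{eq:div}
\sum_{g\in\Omega/\Omega_C}g\cdot\operatorname{div}(f).
\end{equation}
Here $C\subset Y$ is an irreducible curve with stabilizer $\Omega_C$, and $f$ is a rational function on $C$ that is an eigenvector for $\Omega_C$. The degree of an orbit is its cardinality.

\emph{Step 2: orbits.} Every subgroup of $\Omega$ has the form $I^\perp$, and its index is $|I|$. The irreducible projective representations of $I^\perp$ with commutator pairing $\omega$ have dimension $n/\sqrt{|I|\,|I\cap I^\perp|}$. So if $I^\perp$ fixes a point $U\in Y$, then $|I|\ge m$. If equality holds, then $I\subset I^\perp$ and $I$ acts on $U$ by scalars. Conversely, if $I\subset I^\perp$ and $|I|=m$, then the eigenspaces of $I$ in $V$ form an orbit in $Y$ with stabilizer $I^\perp$.

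Call an orbit \emph{special} if its stabilizer is $I^\perp$ with $|I|=m$ and $I\subset p\Omega$. Let $\phi$ count special orbits modulo $p$. Take $\beta\in\Omega_1$ of order $pm$, and take $0\ne\beta'\in\Omega_2$. The subgroups $\langle p\beta\rangle$ and $\langle p^2\beta,\beta'\rangle$ give two orbits of size $m$, of which only the first is special. It therefore suffices to show that $\phi$ kills the cycles \eqref{eq:div}.

Write $\Omega_C=J^\perp$. For a point $P$ of the normalization $\widetilde C$, let $I_P^\perp\subset J^\perp$ be its stabilizer, so that $|I_P|\ge m$. The cycle \eqref{eq:div} has degree $\sum v_P(f)|I_P|=0$, where $P$ runs over representatives of the $J^\perp$-orbits. Dividing by $m$ gives
$$\sum_{|I_P|=m}v_P(f)\equiv0\pmod p.$$
The value of $\phi$ on \eqref{eq:div} is the part of this sum where $I_P\subset p\Omega$. We finish by showing that this part is either empty or the whole sum.

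\emph{Step 3.} Suppose that $I=I_P$ and $I'=I_{P'}$ have order $m$, that $I\subset p\Omega$, and that some $x\in I'$ is not in $p\Omega$. Let $\Delta^\perp$ be the kernel of the action of $J^\perp$ on $\widetilde C$. Then $J\subset I\cap I'$ and $I+I'\subset\Delta$. A finite group acting faithfully on a smooth complex curve has cyclic point stabilizers, so $\Delta/I$ is cyclic. Since $x\notin I+p\Delta$, it is generated by $x$. Thus $\Delta=I+I'$.

Let $g\in I\cap I'^\perp$. Then $g\in\Delta^\perp$, so a lift of $g$ preserves every subspace parametrized by $C$. It acts by a scalar on the subspace at $P$. By connectedness, all these subspaces lie in one eigenspace of $g$. As $J^\perp$ preserves $C$, it preserves that eigenspace, and so it is orthogonal to $g$. This proves $I\cap I'^\perp=J$. By symmetry, $I'\cap I^\perp=J$.

Hence $\omega$ pairs $I/J$ and $I'/J$ perfectly. The group $I'/J\simeq\Delta/I$ is cyclic of order $m'=m/|J|>1$, generated by $x$. Choose $x'\in I$ such that $\omega(x,x')$ has order $m'$, and let $x_1$ be the component of $x$ in $\Omega_1$. We have $J\subset I\subset\Omega_1$ and $m'x_1=m'x\in J$. So $x_1$ and $x'$ generate a nondegenerate subgroup $(\Z/m')^2$ of $(\Omega_1\cap J^\perp)/J$. The latter group has order $(pm')^2$, so the subgroup is a direct summand with a nonzero complement. A subquotient of $\Omega_1$ then needs more than two generators, which is a contradiction.
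\end{proof}

\begin{thm}\label{thm:sharp}
Let $d\mid n$ be positive integers.
\begin{enumerate}
\item If $(n,d)$ is not admissible, there is an algebra of index $n$ in characteristic $0$ for which $\CH_0(X)$ has torsion and $\chi$ is not injective.
\item If \eqref{eq:small} fails for a prime $p\mid d$, there is an algebra of index $n$ in characteristic $0$ for which $\Phi$ is not surjective.
\end{enumerate}
\end{thm}

\begin{proof}
Let $p$ be a prime at which the condition fails. Write $n=n_pn'$ and $d=d_pd'$, with $n_p,d_p$ powers of $p$ and $n',d'$ prime to $p$. Let $B$ over $F_0$ be the algebra attached to $(n_p,d_p)$ by Proposition~\ref{prop:torsion} in case (1), and by Proposition~\ref{prop:nonsurj} in case (2). Put $F=F_0(u,v)$ and $A=B\otimes(u,v)_{n'}$, which has index $n$. The field $F'=F(u^{1/n'})$ is cyclic over $F$ and purely transcendental over $F_0$. Over $F'$, the algebras $A$ and $B$ are Brauer-equivalent.

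(1) A nonzero $p$-torsion class over $F_0$ stays nonzero over $F'$ by (M3). It is a combination of classes $[LF']$ with $L/F_0$ finite, so it is fixed by $\Gal(F'/F)$. Its corestriction $z\in\CH_0(X)$ restricts to $n'$ times that class. Thus $z$ is a nonzero class of degree zero, say $z=\sum n_i[L_i]$.

Now adjoin a variable $w$. The class $z$ stays nonzero over $F(w)$, and $\{w\}\cdot z\neq0$ because its residue at $w=0$ is $z$. On the other hand, $\chi(\{w\}\cdot z)=\sum n_i[(t-w)^{[L_i:F]}]=0$, since $z$ has degree zero.

(2) Let $\eta$ have order $d_p$, and suppose that $(1,\eta)=\Phi(\kappa)$. Over $F'$, regard $\kappa$ as a cycle on $\SB_{d_p}(B)$. Its image in $K_1^{(d_p)}(B_{F'})$ is a pair $(x,\eta)$ with $x^{d'}=1$ and $\Nrd(x)=1$. Since $SK_1(B_{F'})$ is $p$-primary, $x=1$. By Proposition~\ref{prop:coker}, $(1,\eta)$ is $R$-trivial over $F'$ in the group attached to $(B,d_p)$. Specializing the two variables to general values in $F_0$ shows that it is $R$-trivial over $F_0$. This contradicts Propositions~\ref{prop:coker} and \ref{prop:nonsurj}.
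\end{proof}

\begin{rem}
Some questions remain. We do not compute $A_0(X,K_1)$ for pairs that are not admissible, where $W_d(A)$ is in general only a quotient of it. When \eqref{eq:small} fails, we determine the cokernel of $\Phi$ but give no closed formula for its kernel. Finally, we do not treat fields whose characteristic divides the index. Such fields are necessarily imperfect.
\end{rem}

\end{document}
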